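\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Almost all $F_5$-free triple systems are tripartite:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triple system is $F_5$-free if it has no three edges of the form $123$, $124$, $345$. Tripartite triple systems have this property, and Balogh and Mubayi proved that almost all $F_5$-free triple systems on $[n]$ are tripartite. We give a short, self-contained proof, and show that the proportion of exceptions is $(3/4)^{n^2/9+O(n^{5/3})}$.

The proof uses direct counting and the inequality of arithmetic and geometric means. It needs no regularity or removal lemma, no hypergraph container theorem, and no earlier extremal or stability theorem.
\end{abstract}

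\section{Introduction}

Given a graph or hypergraph $F$, what does a typical $F$-free graph or hypergraph look like? Erd\H os, Kleitman and Rothschild \cite{EKR} showed that a typical triangle-free graph is bipartite, and Kolaitis, Pr\"omel and Rothschild \cite{KPR} extended this to all cliques. We consider the same question for $3$-uniform hypergraphs, also called triple systems or $3$-graphs.

\medskip
\noindent{\bf Definition.} {\em We write $Forb(n,F)$ for the family of labeled $3$-graphs on $[n]$ that have no subhypergraph isomorphic to $F$.}
\medskip

Nagle and R\"odl \cite{NR} showed that $\log_2|Forb(n,F)|$ is within $o(n^3)$ of the largest number of edges in a member of $Forb(n,F)$. Person and Schacht \cite{PS} obtained an exact structural result when $F$ is the Fano plane: almost all members are $2$-colorable. Both papers use hypergraph regularity.

A $3$-graph is \emph{tripartite} if its vertices can be split into three classes so that no edge has two vertices in one class. Let $T(n)$ count the tripartite $3$-graphs on $[n]$. The largest of these has
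$s(n)=\lfloor \frac n3\rfloor\lfloor \frac{n+1}3\rfloor\lfloor \frac{n+2}3\rfloor=\frac{n^3}{27}-O(n)$
edges, and there are $3^n$ ways to choose the classes, so
\begin{equation}\label{T}
2^{n^3/27-O(n)}\le T(n)\le 3^n2^{n^3/27}.
\end{equation}
A $3$-graph is \emph{cancellative} if no edge contains the symmetric difference of two other edges. Tripartite $3$-graphs are cancellative, and cancellative $3$-graphs contain no copy of
$$F_5=\{123,124,345\}.$$
Bollob\'as \cite{B} showed that a cancellative $3$-graph on $[n]$ has at most $s(n)$ edges. Frankl and F\"uredi \cite{FF} proved the same for $F_5$-free $3$-graphs when $n$ is large, and Keevash and Mubayi \cite{KM} proved the corresponding stability theorems. The counting version is due to Balogh and Mubayi.

\begin{theorem}[Balogh--Mubayi \cite{BM}]\label{bm}
For some constant $C$ and all $n\ge1$,
$$|Forb(n,F_5)|<\left(1+2^{Cn-2n^2/45}\right)T(n).$$
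In particular, almost all $F_5$-free $3$-graphs, and almost all cancellative $3$-graphs, are tripartite.
\end{theorem}

Their proof first obtains an approximate partition from the Frankl--R\"odl regularity lemma \cite{FR} and the stability theorem of \cite{KM}. It then makes the partition exact by means of quasirandomness conditions, a bound on the number of non-crossing edges at a vertex, and an induction. Terry \cite{Te} reproved the approximate statement using the hypergraph container theorem \cite{BMS,ST}, a removal lemma and the same stability theorem.

We give an elementary proof of the following sharp form of Theorem \ref{bm}.

\begin{theorem}\label{main}
As $n\to\infty$,
$$|Forb(n,F_5)|=\left(1+(3/4)^{n^2/9+O(n^{5/3})}\right)T(n).$$
\end{theorem}

Since $(3/4)^5<1/4$, we have $(3/4)^{1/9}<2^{-2/45}$. So Theorem \ref{main} gives Theorem \ref{bm} with $C=0$ for large $n$, and increasing $C$ covers the remaining $n$. The rate $(3/4)^{n^2/9}$ is already implicit in the final calculation of \cite{BM}.

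Two observations shorten the proof. First, it is cheap to fix the graph of pairs covered by edges. Once this graph is fixed, the relevant restrictions involve only two triples at a time. Second, three large independent sets in this graph are all the approximate structure one needs. Given such sets, a single deletion of two or ten vertices finishes the proof.

No outside result is used, but several ideas are borrowed. Liu \cite{L} proved the stability theorem for cancellative $3$-graphs by finding three large independent sets among the neighborhoods of pairs. Lemma \ref{ineq} serves the same purpose, and its proof can be viewed as a counting form of the entropy argument of Chao and Yu \cite{CY}. Lemma \ref{cover} uses the idea, going back to Kleitman and Winston \cite{KW}, of recording a few vertices of an independent set and discarding their neighbors. Removing pairs of small codegree, as in Lemma \ref{clean}, is a standard device. The induction by vertex deletion follows Kleitman and Rothschild \cite{KR}, and the count for two deleted vertices is the one in \cite{BM}.

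\section{Stability}

Graphs and $3$-graphs are identified with their edge sets. For a graph $G$, let $N_G(u)$ and $d_G(u)$ be the neighborhood and degree of $u$. For a $3$-graph $H$, let $N_H(uv)=\{w:uvw\in H\}$, and call $d_H(uv)=|N_H(uv)|$ the \emph{codegree} of $uv$. The \emph{shadow} $\partial H$ is the graph of pairs with positive codegree. Thus $H$ is tripartite exactly when $\partial H$ is $3$-colorable. If $H$ is $F_5$-free, then
\begin{equation}\label{free}
w,w'\in N_H(uv)\ \text{ and }\ w\ne w'\quad\Longrightarrow\quad N_H(ww')\subseteq\{u,v\}.
\end{equation}

Put $m=\lfloor n/3-n^{2/3}\rfloor$. Call a graph on $[n]$ \emph{good} if it has three pairwise disjoint independent sets of size $m$. The following statement, proved in Section \ref{most}, takes the place of the approximate structure theorem of \cite{BM}.

\begin{theorem}\label{stable}
For large $n$, at most $2^{n^3/27-n^2}$ members of $Forb(n,F_5)$ have a shadow that is not good.
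\end{theorem}

\section{Shadows and codegrees}

Let $G$ be a graph on $[n]$, and let $K$ be a $3$-graph all of whose edges are triangles of $G$.
\begin{itemize}
\item $K$ is \emph{$G$-compatible} if every set $N_K(uv)$ is independent in $G$.
\item $K$ is \emph{$G$-admissible} if every edge $uvw\in K$ satisfies, in each of its six orderings,
\begin{equation}\label{adm}
d_K(uv)+d_K(uw)\le d_G(u)\le n-d_K(vw).
\end{equation}
\end{itemize}
Suppose that $K$ is $G$-compatible and $uvw\in K$. The independent set $N_K(vw)$ contains $u$, so it is disjoint from $N_G(u)$, while $N_K(uv)$ and $N_K(uw)$ lie in $N_G(u)$. By symmetry, \emph{the three sets $N_K(uv)$, $N_K(uw)$, $N_K(vw)$ are pairwise disjoint}. It follows that \eqref{adm} holds, so \emph{every $G$-compatible $3$-graph is $G$-admissible}.

\begin{lemma}\label{clean}
Every $H\in Forb(n,F_5)$ can be made $\partial H$-compatible by deleting at most $n^2$ edges.
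\end{lemma}

\begin{proof}
Delete all edges that contain a pair with codegree at most $2$ in $H$. There are at most $2\binom n2$ of them. Suppose that $uvw$ and $uvw'$ both remain and $ww'\in\partial H$. By \eqref{free} we may assume that $uww'\in H$. Now $v,w'\in N_H(uw)$, so \eqref{free} gives $d_H(vw')\le2$. But then $uvw'$ was deleted.
\end{proof}

The next lemma is the only extremal input that we need.

\begin{lemma}\label{ineq}
Every nonempty $G$-admissible $3$-graph $K$ has an edge whose three pairs have codegrees $a,b,c$ satisfying
$$|K|\le\frac{n^3}{27}-\frac n{18}\sum_{t=a,b,c}\left(t-\frac n3\right)^2.$$
\end{lemma}

\begin{proof}
Give each ordered triple $(u,v,w)$ with $uvw\in K$ the weight $1/(d_G(u)d_K(uv))$. Summing first over $w$ and then over $v$, we see that the triples starting with a given $u$ have total weight at most $1$. So the six orderings of some edge $xyz$ have total weight at most $n/|K|$.

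Let $a=d_K(yz)$, $b=d_K(xz)$ and $c=d_K(xy)$. The product of these six weights is $\big(abc\,d_G(x)d_G(y)d_G(z)\big)^{-2}$. By \eqref{adm}, the degrees of $x,y,z$ are at most $n-a$, $n-b$, $n-c$ respectively, and $a+b+c\le n$. Two applications of the AM--GM inequality give
$$\frac{6|K|}{n}\le\big(abc\,d_G(x)d_G(y)d_G(z)\big)^{1/3}\le\frac13\sum_{t=a,b,c}t(n-t).$$
Now substitute $t(n-t)=\frac{2n^2}9+\frac n3\left(t-\frac n3\right)-\left(t-\frac n3\right)^2$. The middle terms have nonpositive sum because $a+b+c\le n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{cover}
For each graph $G$ on $n\ge2$ vertices there is a family of at most $n^{2n^2}$ $G$-admissible $3$-graphs such that every $G$-compatible $3$-graph is contained in one of them.
\end{lemma}

\begin{proof}
Let $H$ be $G$-compatible. For each pair $uv\in\partial H$ and each of the three sets $W=[n]$, $N_G(u)$, $N_G(v)$, mark a vertex $p\in N_H(uv)$ that has the most $G$-neighbors in $W$. Let $C(uv)$ consist of the common $G$-neighbors of $u$ and $v$ that are adjacent to none of the vertices marked for $uv$. For $uv\notin\partial H$ put $C(uv)=\emptyset$. Since $N_H(uv)$ is independent, $N_H(uv)\subseteq C(uv)$.

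Let $uvw\in H$, and let $p$ be the vertex marked for $uv$ and $W$. Then $C(uv)\subseteq W\setminus N_G(p)$, so the choice of $p$ gives
$$|C(uv)|\le|W|-|W\cap N_G(w)|.$$
Taking $W=[n]$ gives $|C(uv)|\le n-d_G(w)$. Taking $W=N_G(u)$ gives $|C(uv)|\le d_G(u)-|C(uw)|$, since $C(uw)\subseteq N_G(u)\cap N_G(w)$. Hence every edge $uvw$ of $H$ satisfies, in all six orderings,
$$w\in C(uv)\qquad\text{and}\qquad|C(uv)|+|C(uw)|\le d_G(u)\le n-|C(vw)|.$$

Let $K\supseteq H$ be the set of all triples that satisfy these conditions in all six orderings. Its edges are triangles of $G$, and $N_K(uv)\subseteq C(uv)$ for all pairs $uv$, so $K$ is $G$-admissible. Finally, $K$ is determined by $G$ and the marked vertices, which can be chosen in at most $(n^3+1)^{\binom n2}\le n^{2n^2}$ ways.
\end{proof}

\section{Most $F_5$-free triple systems have a good shadow}\label{most}

\begin{proof}[Proof of Theorem \ref{stable}]
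Fix a graph $G$ that is not good, and a $G$-admissible $3$-graph $K$. We first count the $G$-compatible subsets of $K$.

A \emph{conflict} is a set of two triples $\{uvw,uvw'\}$ with $ww'\in G$. Take a maximal collection of pairwise disjoint conflicts in $K$. Say it has $k$ members, and let $K_0$ be the set of triples of $K$ lying in none of them. By maximality $K_0$ is $G$-compatible, and hence $G$-admissible.

The three pairs in any edge of $K_0$ have pairwise disjoint independent neighborhoods in $K_0$. As $G$ is not good, one of these has size less than $m\le n/3-n^{2/3}$. Applying Lemma \ref{ineq} to $K_0$ and to $K$, we obtain
$$|K_0|\le\frac{n^3}{27}-\frac{n^{7/3}}{18}\qquad\text{and}\qquad|K_0|+2k=|K|\le\frac{n^3}{27}.$$
(For large $n$ these bounds also hold for empty $3$-graphs.) A $G$-compatible subset of $K$ contains at most one triple from each conflict. Since $3<2^{8/5}$, the number of such subsets is at most
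$$2^{|K_0|}3^k\le2^{\frac15|K_0|+\frac45|K|}\le2^{n^3/27-n^{7/3}/90}.$$

By Lemmas \ref{clean} and \ref{cover}, every $H$ counted in the theorem is obtained by choosing its shadow $G$, one of at most $n^{2n^2}$ $G$-admissible $3$-graphs $K$, a $G$-compatible subset of $K$, and at most $n^2$ further triples. So the number of such $H$ is at most
$$2^{n^2}\cdot n^{2n^2}\cdot2^{n^3/27-n^{7/3}/90}\cdot n^{3n^2},$$
which is less than $2^{n^3/27-n^2}$ for large $n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $f(n)=|Forb(n,F_5)|$, and let $g(n)=f(n)-T(n)$ be the number of non-tripartite members of $Forb(n,F_5)$. In view of \eqref{T}, we must show that
\begin{equation}\label{goal}
g(n)=2^{n^3/27+O(n^{5/3})}(3/4)^{n^2/9}.
\end{equation}
All implied constants below are absolute.

\subsection{Deleting two or ten vertices}

\begin{lemma}\label{delete}
For large $n$, the number of non-tripartite $H\in Forb(n,F_5)$ with a good shadow is at most
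$$2^{O(n^{5/3})}\left(3^{n^2/9}f(n-2)+9^{n^2/3}f(n-10)\right).$$
\end{lemma}

\begin{proof}
Given such an $H$, let $A_1,A_2,A_3$ be disjoint independent sets of size $m$ in $G=\partial H$. Say that a vertex has \emph{type $i$} if it has at most two $G$-neighbors in $A_i$. We choose a vertex $x$ and a set $S\ni x$ as follows.

\medskip
\noindent\emph{Case 1: every vertex has a type.} Color each vertex with one of its types. Since $G$ is not $3$-colorable, some adjacent vertices $x,y$ get the same color, which we may take to be $1$. Let $S=\{x,y\}$.

\medskip
\noindent\emph{Case 2: some vertex $x$ has no type.} For each $i$ choose a set $S_i\subseteq A_i\cap N_G(x)$ of size three. Let $S=\{x\}\cup S_1\cup S_2\cup S_3$, so that $|S|=10$.

\medskip
In both cases $x$ is adjacent to every $y\in S\setminus\{x\}$, so we can fix a vertex $z_y$ with $xyz_y\in H$. Form $B_i$ from $A_i$ by removing the vertices of $S$ and the vertices $z_y$. In Case 1, also remove from $B_1$ the at most four neighbors of $x$ or $y$. The set $R=[n]\setminus(B_1\cup B_2\cup B_3)$ contains $S$ and has size $O(n^{2/3})$.

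We now count the possibilities for $H$. There are $2^{O(n)}$ choices for $x$, $S$, the sets $B_i$ and, in Case 2, the sets $S_i$. There are at most $f(n-|S|)$ choices for $H-S$. At most $|S||R|n=O(n^{5/3})$ triples contain a vertex of $S$ and a second vertex of $R$, so there are $2^{O(n^{5/3})}$ choices for the edges of this kind. It remains to choose the set
$$M(uv)=N_H(uv)\cap S$$
for each pair $uv$ outside $R$. This set is empty if $u$ and $v$ lie in the same $B_i$. Moreover, \emph{if $x\in M(uv)$ then $M(uv)=\{x\}$}. Indeed, if $M(uv)$ also contained some $y\ne x$, then \eqref{free} would give $z_y\in\{u,v\}$, whereas $z_y\in R$.

In Case 1, neither $x$ nor $y$ has a neighbor in $B_1$. So $M(uv)$ is empty unless $uv$ is one of the at most $n^2/9$ pairs between $B_2$ and $B_3$, and for these it is $\emptyset$, $\{x\}$ or $\{y\}$. This leaves at most $3^{n^2/9}$ choices.

In Case 2, let $u\in B_i$ and $v\in B_j$, where $\{i,j,k\}=\{1,2,3\}$. Since $A_i$ and $A_j$ are independent, $M(uv)$ avoids $S_i\cup S_j$. So it is $\{x\}$ or one of the eight subsets of $S_k$. There are at most $n^2/3$ such pairs, which leaves at most $9^{n^2/3}$ choices.
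\end{proof}

\subsection{The induction}

We claim that there is a constant $D\ge2$ such that, for all $n$,
\begin{equation}\label{ind}
f(n)\le D\cdot3^n2^{n^3/27}.
\end{equation}
Let $n$ be large, and suppose that \eqref{ind} holds with some $D\ge2$ for all smaller values. For $j=2,10$ we have $(n-j)^3/27=n^3/27-jn^2/9+O(n)$. So Theorem \ref{stable} and Lemma \ref{delete} give
$$g(n)\le2^{n^3/27-n^2}+D\cdot2^{n^3/27+O(n^{5/3})}\left(\Big(\frac{3}{2^2}\Big)^{n^2/9}+\Big(\frac{9^3}{2^{10}}\Big)^{n^2/9}\right).$$
Since $9^3/2^{10}=729/1024<3/4$, it follows that
\begin{equation}\label{step}
g(n)\le D\cdot2^{n^3/27+O(n^{5/3})}(3/4)^{n^2/9}.
\end{equation}
The implied constant does not depend on $D$. Hence there is an $n_0$, also independent of $D$, such that for $n\ge n_0$ the estimate \eqref{step} applies and gives $g(n)\le\frac D2\,2^{n^3/27}$. Adding the upper bound for $T(n)$ in \eqref{T} yields \eqref{ind} for $n$.

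Now choose $D\ge2$ so that \eqref{ind} holds for all $n<n_0$. By induction \eqref{ind} holds for all $n$, and so \eqref{step} holds for all $n\ge n_0$. This proves the upper bound in \eqref{goal}, and with it Theorem \ref{bm}.

\subsection{The lower bound}

Split $[n]$ into parts $U_1,U_2,U_3$ of sizes as equal as possible, and call a triple \emph{crossing} if it meets all three. Fix distinct vertices $x,y\in U_1$, \ $z,b,b'\in U_2$ and $c,c'\in U_3$. Consider the $3$-graphs $H$ that consist of $xyz$ and a set of crossing triples such that
\begin{enumerate}
\item[(i)] no crossing edge contains $xz$ or $yz$;
\item[(ii)] there is no pair $uv$ for which both $xuv$ and $yuv$ are edges;
\item[(iii)] $xbc$, $ybc'$ and $yb'c$ are edges.
\end{enumerate}
By (i), two edges $uvw$, $uvw'$ that share a pair are both crossing, so $w$ and $w'$ lie in the same part. The only pair of $\partial H$ inside a part is $xy$, so (ii) gives $ww'\notin\partial H$. Thus $H$ is cancellative, and in particular $F_5$-free. By (iii), the vertices $x,y,b,c$ span a $K_4$ in $\partial H$, so $H$ is not tripartite.

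The crossing triples that avoid $x$ and $y$ can be chosen freely. Each pair in $(U_2\setminus\{z\})\times U_3$ other than $bc$, $bc'$, $b'c$ forms an edge with $x$, with $y$, or with neither. Therefore
$$g(n)\ge2^{s(n)-2|U_2||U_3|}\,3^{(|U_2|-1)|U_3|-3}=2^{n^3/27+O(n)}(3/4)^{n^2/9}.$$
This establishes \eqref{goal} and Theorem \ref{main}. \qed

\end{document}
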